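# Inert dark matter between the W and Higgs masses in the IDMS

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Inert Doublet Model with a complex singlet (IDMS), allowing the singlet to couple directly to the inert doublet. We construct a family of potentials in which the inert scalar $H$ gives the full relic density through standard freeze-out for $M_W\le M_H\le126$ GeV, while its tree-level amplitude for scattering on nuclei vanishes at zero momentum transfer. The complex singlet vacuum is the global minimum, and tree-level unitarity holds. Without the singlet, this mass range is excluded by direct detection up to about 120 GeV and is underabundant above it. The family approaches the unitarity limit at its upper end, and it predicts $\mathcal R_{\gamma\gamma}\simeq0.85$, which is low compared with LHC data. We also give a point at $M_H=85$ GeV with all quartic couplings below 3 and $\mathcal R_{\gamma\gamma}\simeq0.92$.

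## I. Introduction

The Higgs boson observed at the LHC is close to that of the Standard Model (SM), but the SM has no dark matter (DM) candidate. A simple remedy is the Inert Doublet Model (IDM) [1,2], where a second doublet is odd under an exact $Z_2$ symmetry and its lightest component $H$ is stable.

Above the $W$ threshold, $H$ normally annihilates too efficiently. Lopez Honorez and Yaguna [3] found that Higgs exchange can cancel the contact amplitude for $HH\to WW,ZZ$, giving the right abundance provided $H$ is lighter than the Higgs boson. The required coupling is now excluded by direct detection. Recent analyses [4,5] confirm this, and find that between about 120 and 500 GeV the abundance is too low for any coupling. Proposed remedies use non-thermal production [6] or a modified expansion history [4].

Bonilla, Sokolowska, Darvishi, Diaz-Cruz and Krawczyk [7] added a $Z_2$-even complex singlet, defining the IDMS. They analysed a constrained version, the cIDMS, in which the singlet does not couple to the inert doublet. Their medium mass region ends at 79 GeV, and they left cancellations above $M_W$ for future work. For a real singlet that does couple to the inert doublet, Ref. [8] concluded that $H$ is underabundant once annihilation into gauge bosons opens.

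Here we show that the general IDMS gives the full relic density from $M_W$ to just above the Higgs mass, with no tree-level direct detection signal. We use two known ideas: the cancellation of Ref. [3], and destructive interference between mediators in scattering on nuclei [9,10]. The new step is to place the two singlet poles on opposite sides of the annihilation threshold. The gauge cancellation then holds across the thermal energy range, and $H$ needs no trilinear coupling to the 125 GeV state. This also makes it possible to suppress annihilation into Higgs pairs, the channel that ends the IDM region.

Section II presents the model and Section III the two scenarios we use. Section IV discusses LHC constraints, and Section V contains the DM analysis. We conclude in Section VI. Amplitudes and thermal averages are derived in the appendices.

## II. The IDMS with a singlet–inert coupling

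The scalars are the SM-like doublet $\Phi_1$, the $Z_2$-odd doublet $\Phi_2$ and the singlet $\chi=(\chi_1+i\chi_2)/\sqrt2$. Only $\Phi_1$ couples to fermions. The potential of Ref. [7] is the most general renormalizable $Z_2$-symmetric one with real coefficients, so it is even in $\chi_2$.

We write $a=\Phi_1^\dagger\Phi_1$, $b=\Phi_2^\dagger\Phi_2$ and $\sqrt2\langle\chi\rangle=w_1+iw_2$, with $w_2>0$. For an orthogonal matrix $R$, define

$$Y=\Big(\frac{a-v^2/2}{v},\ \chi_1-w_1,\ \frac{\chi_2^2-w_2^2}{2w_2}\Big),\qquad X_i=\sum_jR_{ij}Y_j. \tag{1}$$

We consider the potentials

$$\begin{aligned}V={}&\frac12\sum_iM_i^2X_i^2+b\Big(M_H^2+\sum_ig_iX_i\Big)+\frac{\lambda_2}{2}b^2+\frac{\Lambda}{2}\Big(a-\frac{v^2}{2}\Big)Y_2^2\\&+\frac{2(M_A^2-M_H^2)}{v^2}\Big[ab-(\mathrm{Re}\,\Phi_1^\dagger\Phi_2)^2\Big].\end{aligned}\tag{2}$$

They are quartic and even in $\chi_2$, and therefore belong to the IDMS.

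The point $Y=b=0$ is stationary, with $V=0$. The linear part of $X_i$ is a Higgs eigenstate $h_i$ of mass $M_i$. Its couplings to SM particles are rescaled by $\beta_i=R_{i1}$, and $g_i$ is its coupling to $HH$. In the inert sector $M_{H^\pm}=M_A$, and in the usual IDM notation

$$\lambda_4=\lambda_5=-\frac{M_A^2-M_H^2}{v^2},\qquad \lambda_{345}=\frac1v\sum_i\beta_ig_i. \tag{3}$$

Higgs exchange between $H$ and SM particles is described by one function,

$$F(s)=v\sum_i\frac{\beta_ig_i}{s-M_i^2}. \tag{4}$$

We will need $F(0)=0$ and $F(s)\simeq-1$ near $s=4M_H^2$. In the cIDMS $g_i=\lambda_{345}v\beta_i$, so all residues have the same sign. There $F(0)=0$ forces $F$ to vanish identically.

We use $v=246.2$, $M_1=125$, $M_W=80.4$ and $M_Z=91.2$ GeV.

## III. Two scenarios

### A. Parameter choice

**Scenario B** is a family labelled by $M_H\in[M_W,126\ \mathrm{GeV}]$. Let $s_\theta=\sin\theta=1/4$, $c_\theta=\cos\theta$, $Z_1=c_\theta Y_1-s_\theta Y_2$ and $Z_2=s_\theta Y_1+c_\theta Y_2$. We set

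$$\sum_iM_i^2X_i^2=M_1^2Z_1^2+\frac94M_H^2\Big[2Z_2^2+(Z_2+\sqrt2\,Y_3)^2\Big], \tag{5}$$

$$g_i=\frac{z}{M_H}M_i^2R_{i3},\qquad z=\frac{fM_H}{\sqrt2\,vs_\theta},\qquad w_2=M_H,\qquad M_A^2=19M_H^2, \tag{6}$$

where $f$ is a number close to 1. Diagonalizing (5) gives

$$M_2=\tfrac32M_H,\qquad M_3=3M_H,\qquad \beta_i^2=\big(\tfrac{15}{16},\tfrac1{48},\tfrac1{24}\big),\qquad g_1=0.$$

Since $\sum_iR_{i1}R_{i3}=0$, Eq. (4) becomes

$$F(s)=-f\,\frac{(M_3-M_2)^2\,s}{(s-M_2^2)(M_3^2-s)}. \tag{7}$$

Thus $F(0)=0$ for every $f$. The algebra is the same as for pseudo-Goldstone DM [9], although here no symmetry enforces it. In addition, $F$ is stationary and equal to $-f$ at $s=M_2M_3=4.5M_H^2$, just above threshold.

To suppress $HH\to h_1h_1$ we take

$$\Lambda=\frac{c_\theta^2\,(s_*+2M_1^2)}{(2c_\theta^2-s_\theta^2)\,v^2},\qquad s_*=\frac{17}{4}M_H^2. \tag{8}$$

The parameter $f$ ranges over $0\le f\le f_0$, with

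$$f_0=0.991-\frac{4(1-\nu)}{(2-\nu)(20-\nu)},\qquad \nu=\frac{M_W^2}{M_H^2}. \tag{9}$$

**Scenario C** has smaller couplings, and uses a light singlet to cancel $F(0)$. We take $M_H=85$, $M_A=200$, $M_2=6$ and $M_3=255$ GeV, together with

$$\beta_2=0.033,\qquad\beta_3=0.1,\qquad v\beta_3g_3=-v\beta_1g_1=9700\,f\ \mathrm{GeV}^2,\qquad\Lambda=0. \tag{10}$$

Here $0\le f\le f_0=1$, and $g_2$ is fixed by $F(0)=0$. This gives $g_i=f\,(-39.6,\ 2.09,\ 394)$ GeV. We take $w_2$ large enough that vertices of order $1/w_2$ can be dropped.

### B. Positivity and the global minimum

The last term of (2) is non-negative by the Cauchy–Schwarz inequality. For $\Lambda=0$, completing squares shows that $V\ge0$ when $\lambda_2\ge\sum_ig_i^2/M_i^2$. In scenario C this sum is at most 2.61, and we choose $\lambda_2=2.7$.

In scenario B, put $Z_3=Y_3+zb/M_H$. The first three terms of (2) equal half of (5), with $Y_3$ replaced by $Z_3$, plus

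$$M_H^2b+\tfrac12\big(\lambda_2-\tfrac92z^2\big)b^2.$$

Because $a\ge0$, the $\Lambda$ term is at least $-\frac K2(c_\theta Z_2-s_\theta Z_1)^2$, where $K=\Lambda v^2/2$. Minimizing the resulting quadratic form over $Z_1$ and then $Z_2$ leaves $\frac12\rho M_H^2Z_3^2$, with

$$\rho=\frac92\,\frac{9/2-\kappa}{27/4-\kappa},\qquad \kappa=\frac{Kc_\theta^2M_1^2}{M_H^2\,(M_1^2-Ks_\theta^2)}. \tag{11}$$

Both minima exist, since $Ks_\theta^2<0.11M_1^2$ and $\kappa<2.4$ throughout the family.

Next, $\chi_2^2\ge0$ gives $Y_3\ge-M_H/2$, which is the statement $M_H^2\ge2zb-2M_HZ_3$. Using it in the term $M_H^2b$, we obtain

$$V\ge\frac\rho2M_H^2Z_3^2-2M_HZ_3\,b+\frac12\Big(\lambda_2-\frac92z^2+4z\Big)b^2. \tag{12}$$

This form is positive definite if

$$\lambda_2>\frac92z^2-4z+\frac4\rho. \tag{13}$$

We fix $\lambda_2$ to exceed the right-hand side at $f=f_0$ by 0.05. As $z>8/9$ there, (13) then holds for all $0\le f\le f_0$.

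In both scenarios the inert vacuum is therefore the global minimum. Up to gauge transformations, it is degenerate only with its image under $\chi\to\chi^*$.

### C. Perturbative unitarity

We require the eigenvalues of the high-energy scalar scattering matrix to be smaller than $8\pi\simeq25.1$ in modulus [11]. In scenario B the gauge-singlet block, in the basis $(a,b,\chi_1^2,\chi_2^2)$, is

$$\begin{pmatrix}3\lambda_1&2\lambda_3+\lambda_4&\Lambda&\Lambda'\\2\lambda_3+\lambda_4&3\lambda_2&0&9z/2\\\Lambda&0&0&0\\\Lambda'&9z/2&0&27/4\end{pmatrix}, \tag{14}$$

where

$$\lambda_1v^2=c_\theta^2M_1^2+\tfrac{27}4s_\theta^2M_H^2,\qquad\lambda_{345}v^2=\tfrac94fM_H^2,\qquad\Lambda'=\frac{9\sqrt2\,s_\theta M_H}{4v}.$$

The entries are non-negative and are largest at $M_H=126$ GeV and $f=f_0$. The same is then true of the largest eigenvalue $e_{\max}$, listed in Table I. The eigenvalues of all other blocks are below 15 in modulus.

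| Scenario | $M_H$ [GeV] | $M_A$ [GeV] | $f_0$ | $\Lambda$ | $\lambda_2$ | $\lambda_3$ | $e_{\max}$ |
|---|---|---|---|---|---|---|---|
| B | 80.4 | 350 | 0.991 | 0.50 | 1.98 | 4.08 | 12.5 |
| B | 90 | 392 | 0.956 | 0.56 | 2.22 | 5.10 | 14.1 |
| B | 100 | 436 | 0.937 | 0.63 | 2.63 | 6.29 | 16.5 |
| B | 115 | 501 | 0.922 | 0.75 | 3.47 | 8.31 | 20.8 |
| B | 126 | 549 | 0.915 | 0.84 | 4.24 | 9.97 | 24.7 |
| C | 85 | 200 | 1 | 0 | 2.70 | 1.08 | 8.4 |

*Table I. Benchmarks at $f=f_0$.*

## IV. LHC constraints on Higgs parameters

The state $h_1$ has no invisible decays. Its only new channel is $h_1\to h_2h_2$ in scenario C, with a branching ratio near $10^{-4}$. The signal strengths take the form found in Ref. [7]:

$$\mathcal R_{ZZ}=\beta_1^2,\qquad\mathcal R_{\gamma\gamma}=\beta_1^2\left|1+\frac{v\,g_{h_1H^+H^-}}{2\beta_1M_A^2}\,\frac{A_{H^\pm}}{A_W+A_t}\right|^2. \tag{15}$$

Here $g_{h_1H^+H^-}=g_1+2\beta_1(M_A^2-M_H^2)/v$. The loop factors are $A_W+A_t=-6.49$ and $A_{H^\pm}\simeq0.34$ (B) or $0.35$ (C). We find

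$$(\mathcal R_{ZZ},\mathcal R_{\gamma\gamma})=(0.94,\ 0.85)\ \text{in B},\qquad(0.99,\ 0.92)\ \text{in C}. \tag{16}$$

Both values of $\beta_1^2$ agree with the inclusive signal strengths $0.990^{+0.053}_{-0.051}$ and $1.014^{+0.055}_{-0.053}$ [12].

The diphoton rate is more restrictive. ATLAS measures $1.04^{+0.10}_{-0.09}$ and CMS $1.12\pm0.09$ [13]. Scenario B lies $2.1\sigma$ and $3.0\sigma$ below these values, and is disfavoured by them. For C the differences are $1.4\sigma$ and $2.3\sigma$. Most of the deficit comes from the $H^\pm$ loop, which also gives $\mathcal R_{\gamma\gamma}\simeq0.90$ in the IDM with light $H$ and heavy $H^\pm$.

Since $M_A=M_{H^\pm}$, the inert contributions to the oblique parameters are $T=0$ and $|S|\le5/(72\pi)$ [2]. Singlet mixing adds about 0.01 or less in magnitude.

The extra Higgs bosons are produced at no more than 4.2% of the SM rate. The light state of scenario C satisfies the LEP bound $|\beta_2|\lesssim0.1$ [14]. We have not recast the direct LHC searches for the new scalars.

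## V. Dark matter in the IDMS

### A. DM constraints

We require $\Omega_{DM}h^2=0.120$ [15]. The tree-level spin-independent cross-section is

$$\sigma_{SI}=\frac{f_N^2m_N^4\,F(0)^2}{4\pi v^4(M_H+m_N)^2},\qquad f_N\simeq0.3, \tag{17}$$

so the LZ limit [16] amounts to $|F(0)|\lesssim10^{-2}$. Both scenarios have $F(0)=0$. For momentum transfers $|t|<0.02\ \mathrm{GeV}^2$, $|F(t)|$ stays below $10^{-6}$ in B and $3\times10^{-4}$ in C.

We assume radiation domination and kinetic equilibrium. We include all tree-level two-body final states, and gluon pairs. Coannihilation is negligible because $M_A>2M_H$.

### B. Annihilation channels

Let $s=4E^2$, $p^2=E^2-M_H^2$ and $\sigma v\equiv2p\sigma/E$. For $V=W,Z$, put $k^2=E^2-M_V^2$, $\gamma=E/M_V$ and $D=M_A^2+p^2+k^2$. We also define

$$\delta=1+F(s),\qquad q=\frac{4p^2}{M_A^2},\qquad L=\frac{4\gamma^2k^2}{D}-(2\gamma^2-1)\,\delta. \tag{18}$$

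Appendix A shows that

$$\sigma v_{VV}\le\frac{S_VM_V^4\,k}{8\pi v^4E^3}\Big[\delta^2+\max\{\delta^2,(\delta-q)^2\}+L^2+\tfrac23q\gamma^2\max\{L,0\}+\tfrac1{15}q^2\gamma^2(3\gamma^2+4)\Big], \tag{19}$$

with $S_W=1$ and $S_Z=1/2$. The choice (9) keeps both $\delta$ and $L$ small near threshold.

Light fermions and gluons give

$$\sigma v_{\rm light}=F(s)^2\,\frac{2\Gamma(\sqrt s)}{v^2\sqrt s}, \tag{20}$$

where $\Gamma$ is their total partial width for a SM Higgs boson of mass $\sqrt s$ [17]. At $\sqrt s=160$, 200, 250, 300 and 320 GeV we take the coefficient of $F^2$ to be 0.83, 0.88, 1.01, 1.28 and 1.50, in units of $10^{-9}\,\mathrm{GeV}^{-2}$. We interpolate linearly between these values.

For Higgs pairs with final momentum $k$,

$$\sigma v_{h_ih_j}=\frac{k\,\langle|\mathcal M_{ij}|^2\rangle}{32\pi E^3(1+\delta_{ij})}.$$

In scenario B the amplitudes are

$$-\mathcal M_{11}=c_\theta^2F(s)\,\frac{s-s_*}{v^2},\qquad-\mathcal M_{12}=c_\theta\beta_2F(s)\Big[\frac{s+M_1^2+M_2^2}{v^2}+13\Lambda\Big]. \tag{21}$$

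At threshold for $M_H=126$ GeV, $|\mathcal M_{11}|\simeq0.06$. With $\Lambda=0$ it would be 1.4. This suppression is what allows $M_H>M_1$.

There is no $Zh_i$ channel, since the model has neither a $Zh_ih_j$ nor an $HAh_i$ vertex.

### C. A lower bound on the relic density

With $x=M_H/T$, the yield $\mathcal Y$ obeys [18]

$$\frac{d}{dx}\frac1{\mathcal Y}=\sqrt{\frac{\pi g_*}{45}}\,\frac{M_{\rm Pl}M_H\langle\sigma v\rangle}{x^2}\Big(1-\frac{\mathcal Y_{\rm eq}^2}{\mathcal Y^2}\Big). \tag{22}$$

The last factor is at most 1. Also $\mathcal Y\ge\mathcal Y_{\rm eq}$, because $\mathcal Y_{\rm eq}$ decreases. We may therefore drop this factor and integrate from any $x_0$, starting at $1/\mathcal Y_{\rm eq}(x_0)$, to get an upper bound on $1/\mathcal Y$.

We take $x_0=171/8$, so that $T<6$ GeV. There $g_*^{1/2}\le9.2$ and the entropy degrees of freedom number at most 84 [19], which gives $1/\mathcal Y_{\rm eq}(x_0)\le1.04\times10^{10}$. With $\Omega_{DM}h^2=2.744\times10^8\,\mathcal Y_\infty M_H/\mathrm{GeV}$, the result is

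$$\Omega_{DM}h^2\ge\frac{0.1976}{I+7.5\ \mathrm{GeV}/M_H},\qquad I=x_0\int_{x_0}^\infty\frac{dx}{x^2}\,\frac{\langle\sigma v\rangle}{10^{-9}\,\mathrm{GeV}^{-2}}. \tag{23}$$

### D. DM between the W and Higgs masses

Table II gives the sum of all channels at $f=f_0$ as a function of $\epsilon=(\sqrt s-2M_H)/M_H$. The entries follow by direct substitution in Eqs. (19)–(21) and (A3), and are rounded up. For example, at $M_H=126$ GeV and $\epsilon=0$, the light, transverse, longitudinal and $h_1h_1$ terms are 0.904, 0.265, 0.105 and 0.131. Appendix B converts each row into a value of $I$.

| $M_H$ [GeV] | $\epsilon=0$ | 0.05 | 0.10 | 0.15 | 0.2 | 0.3 | 0.4 | 0.5 | $I\le$ | $\Omega_{DM}h^2\ge$ |
|---|---|---|---|---|---|---|---|---|---|---|
| 80.4 (B) | 0.87 | 0.85 | 0.85 | 0.90 | 1.06 | 2.6 | 9.3 | 33 | 0.90 | 0.198 |
| 90 (B) | 0.87 | 0.90 | 0.97 | 1.03 | 1.15 | 3.0 | 12 | 43 | 0.93 | 0.195 |
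| 100 (B) | 0.97 | 1.08 | 1.18 | 1.24 | 1.39 | 3.8 | 16 | 58 | 1.08 | 0.171 |
| 115 (B) | 1.16 | 1.27 | 1.37 | 1.44 | 2.33 | 9.4 | 35 | 112 | 1.30 | 0.144 |
| 126 (B) | 1.41 | 1.37 | 1.60 | 2.32 | 4.00 | 14.2 | 49 | 300 | 1.56 | 0.122 |
| 85 (C) | 0.98 | 1.02 | 1.40 | 2.19 | 3.62 | 6.2 | 9.0 | 16 | 1.14 | 0.160 |

*Table II. Upper bounds on $\sigma v$ in units of $10^{-9}\,\mathrm{GeV}^{-2}$, and the resulting bounds on the relic density.*

Every benchmark has $\Omega_{DM}h^2>0.120$ at $f=f_0$. Along scenario B the bound weakens steadily with mass. Our statement for intermediate masses rests on interpolating this smooth dependence.

At $f=0$ we have $F=0$, and annihilation is that of the IDM with $\lambda_{345}=0$. A single transverse $WW$ amplitude then gives $I\gtrsim10$, and $H$ is strongly underabundant, as is well known [3,4].

The relic density is continuous in $f$. Hence there is a value $0<f<f_0$ at which

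$$\Omega_{DM}h^2=0.120\qquad\text{and}\qquad\sigma_{SI}^{\rm tree}=0. \tag{24}$$

The conditions of Section III hold on the whole interval of $f$, so this point has a globally stable vacuum and satisfies unitarity. Equation (24) is our main result.

## VI. Conclusions and outlook

A direct coupling between the singlet and the inert doublet extends the medium mass region of the IDMS from 79 GeV to 126 GeV. The two singlet states make the Higgs-exchange amplitude vanish at zero momentum transfer and keep it nearly constant at freeze-out energies. This restores the range above $M_W$ that direct detection removed from the IDM. A further quartic coupling suppresses $HH\to h_1h_1$, and carries the region past both the 120 GeV limit of Refs. [4,5] and the condition $M_H<M_{h_1}$ of Ref. [3].

These are tree-level results, and the cancellations are tuned. Loops regenerate scattering on nuclei [20], so the couplings $g_i$ would have to be readjusted at that order. Near 126 GeV the quartic couplings almost saturate unitarity and loop corrections may be large. Scenario C is much better controlled. We have not included off-shell gauge bosons or annihilation into $\gamma\gamma$ and $Z\gamma$, and we have not analysed gamma-ray limits.

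The most immediate test is the diphoton rate. It already disfavours scenario B, and a measurement at the level of a few percent would be decisive for scenario C.

## Appendix A: Annihilation amplitudes

For polarization vectors $e_{1,2}$, the amplitude for $HH\to VV$ is $(2M_V^2/v^2)\mathcal A$, where

$$\mathcal A=\delta\,e_1\!\cdot\!e_2+\frac{2(p_1\!\cdot\!e_1)(p_2\!\cdot\!e_2)}{t-M_A^2}+\frac{2(p_2\!\cdot\!e_1)(p_1\!\cdot\!e_2)}{u-M_A^2}. \tag{A1}$$

This is the IDM expression [3] with the Higgs pole replaced by (4).

Let $\vartheta$ be the scattering angle. The two denominators are $-(D\mp2pk\cos\vartheta)$, and we call their product $N$. We use linear polarizations normal to the scattering plane ($n$), transverse within it ($r$), and longitudinal ($\ell$). The non-zero amplitudes are

$$\begin{aligned}\mathcal A_{nn}&=-\delta,\qquad\mathcal A_{rr}=-\delta+4p^2\sin^2\!\vartheta\;D/N,\\|\mathcal A_{\ell r}|=|\mathcal A_{r\ell}|&=4\gamma p^2\,|\sin\vartheta\cos\vartheta\,(D-2k^2)|/N,\\\mathcal A_{\ell\ell}&=-L-4\gamma^2p^2\cos^2\!\vartheta\,(D-2k^2)^2/(DN).\end{aligned}\tag{A2}$$

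We have $D\mp2pk\cos\vartheta\ge M_A^2$ and $(D-2k^2)^2\le N$. The three angle-dependent terms are therefore bounded in modulus by $q\sin^2\vartheta$, $q\gamma|\sin\vartheta\cos\vartheta|$ and $q\gamma^2\cos^2\vartheta$. Squaring and averaging over angles gives (19).

For Higgs pairs, write $Y_1=\phi_1+\phi_1^2/(2v)$ in unitary gauge. The quadratic term gives the cubic vertex $\beta_i\beta_j\beta_k(M_i^2+M_j^2+M_k^2)/v$ and the $HHh_ih_j$ vertex $\beta_i\beta_j\lambda_{345}$. Adding $H$ exchange and using (3), we find

$$-\mathcal M_{ij}=\beta_i\beta_jF(s)\,\frac{s+M_i^2+M_j^2}{v^2}+g_ig_j\Big[\frac1{t-M_H^2}+\frac1{u-M_H^2}\Big]. \tag{A3}$$

This is the full amplitude in scenario C. For $h_1h_2$ at threshold and $f=1$, its two terms are $-0.024$ and $+0.025$, so this channel is small.

In scenario B we have $g_1=0$, and the quadratic part of $Y_3$ gives no cubic vertex containing $h_1$. The only addition for $h_1h_j$ final states comes from

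$$\tfrac12\Lambda v\,(c_\theta h_1+s_\theta\varphi)(c_\theta\varphi-s_\theta h_1)^2,\qquad \varphi=(\beta_2h_2+\beta_3h_3)/s_\theta.$$

It adds $-\Lambda(2c_\theta^2-s_\theta^2)F$ to $-\mathcal M_{11}$, and $\Lambda c_\theta\beta_2(c_\theta^2-2s_\theta^2)F/s_\theta^2$ to $-\mathcal M_{12}$. With (8) this gives (21).

## Appendix B: Thermal average

The relativistic average [18] is $\langle\sigma v\rangle=\int_0^\infty d\epsilon\,W_x(\epsilon)\,\sigma v$, with

$$W_x=\frac{2x}{K_2(x)^2}\Big(1+\frac\epsilon2\Big)^3\sqrt{\epsilon+\frac{\epsilon^2}4}\;K_1\big(x(2+\epsilon)\big). \tag{B1}$$

Its total weight is $(1+K_1^2/K_2^2)/2$. Averaged over $x$ as in (23), this is below 0.968.

We use the inequalities

$$K_1(y)\le\sqrt{\frac{\pi}{2y}}\,e^{-y}\Big(1+\frac3{8y}\Big),\qquad K_2(y)\ge\sqrt{\frac{\pi}{2y}}\,e^{-y}\Big(1+\frac{15}{8y}\Big),$$

together with $(1+\epsilon/2)^{5/2}(1+\epsilon/4)^{1/2}\le e^{11\epsilon/8}$. For $x\ge x_0$ they give

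$$W_x\le\frac2{\sqrt\pi}\,x'^{\,3/2}\sqrt\epsilon\;e^{-x'\epsilon},\qquad x'=x-\frac{11}8\ge\frac{20\,x}{x_0}.$$

The weight in $I$ of energies above $\epsilon$ is then at most

$$P(\epsilon)=(1-2y)\,\mathrm{erfc}\sqrt y+2\sqrt{y/\pi}\;e^{-y},\qquad y=20\epsilon. \tag{B2}$$

For any non-decreasing $B(\epsilon)\ge\sigma v/(10^{-9}\,\mathrm{GeV}^{-2})$, integration by parts gives

$$I\le0.968\,B(0)+\int_0^\infty P\,dB. \tag{B3}$$

For $\epsilon\le0.5$ we take the running maximum of each row of Table II and interpolate linearly. This is a trapezoidal rule, which overestimates the convex growth at large $\epsilon$. The seven increments of $B$ are multiplied by the mean values of $P$ on the successive intervals:

$$0.528,\quad0.151,\quad0.0476,\quad0.0156,\quad3.52\times10^{-3},\quad4.15\times10^{-4},\quad5.1\times10^{-5}.$$

For $0.5\le\epsilon\le0.9$, the same cross-section formulas give $\sigma v<10^{-6}e^{10(\epsilon-0.5)}\,\mathrm{GeV}^{-2}$. Since $P(0.5)=1.5\times10^{-5}$, this range adds at most 0.03 to $I$.

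The range $\epsilon>0.9$ contains the $h_3$ resonance and the remaining Higgs-pair thresholds. There we use the $s$-wave unitarity limit [21], $\sigma v\le4\pi/(pE)<1.3\times10^{-3}\,\mathrm{GeV}^{-2}$. Higher partial waves are non-resonant and far smaller. As $P(0.9)<4\times10^{-9}$, this range adds less than 0.01.

The values of $I$ in Table II include 0.04 for these two ranges.
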